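\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{{\rm d}}

\title{Powers of special scale functions and a characterization of scale functions for spectrally negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou and Rivero described the concave scale functions of spectrally negative L\'evy processes in terms of special Bernstein functions. We go beyond the concave case. We characterize all scale functions by determinant inequalities, and show that the maps $f$ for which $f\circ W$ is a $q$-scale function whenever $W$ is one are exactly $f(w)=cw^\alpha$, $0\le\alpha\le1$. Under a sharp condition on the L\'evy triple, $W^\alpha$ is a special scale function. In particular, if the jump sizes have a non-increasing density, then every $q$-scale function is an exponential times the square of a special scale function. We also show that a positive, non-decreasing function $W$ of subexponential growth is a scale function as soon as $W'^2-WW''$ is positive and log-convex. This strictly improves a criterion of Kyprianou, Rivero and Song.
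\end{abstract}

\section{Scale functions of spectrally negative L\'evy processes}

Let $X$ be a spectrally negative L\'evy process, with law $\p_x$ when issued from $x$. We exclude negatives of subordinators but allow a positive pure drift. Denote by $\Pi$ its L\'evy measure, by $\psi(\theta)=\log\e(e^{\theta X_1})$ its Laplace exponent, and by $\Phi(q)$ the largest root of $\psi(\theta)=q$. We write $\hat f(\theta)=\int_0^\infty e^{-\theta x}f(x)dx$ and $f*g(x)=\int_0^xf(y)g(x-y)dy$.

For $q\ge0$, the {\it $q$-scale function} of $X$ is the continuous function on $(0,\infty)$ determined by
\[
\hat W^{(q)}(\theta)=\frac1{\psi(\theta)-q},\qquad \theta>\Phi(q).
\]
It is positive and non-decreasing. If $\tau_b^+$ and $\tau_b^-$ are the first passage times above and below $b$, then
\begin{equation}\label{exit}
\e_x\big(e^{-q\tau_b^+};\tau_b^+<\tau_0^-\big)=\frac{W^{(q)}(x)}{W^{(q)}(b)},\qquad 0<x\le b;
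\end{equation}
see \cite{KKR}. By (\ref{exit}) and spatial homogeneity, $W^{(q)}(x)/W^{(q)}(x+y)$ is non-decreasing in $x$, so $W^{(q)}$ is log-concave.

Let $\SC$ be the set of all $q$-scale functions, as $X$ and $q\ge0$ vary. Let $\SC_0$ be the set of $0$-scale functions of processes that do not drift to $-\infty$. Both sets are stable under multiplication by positive constants. Moreover $\SC_0$ is contained in the set $\M$ of continuous, non-decreasing functions $W:(0,\infty)\to(0,\infty)$ with $\log W(x)=o(x)$ as $x\to\infty$.

Following Hubalek and Kyprianou \cite{HK}, Kyprianou and Rivero \cite[Theorem 2]{KR} identified the concave members of $\SC_0$, the {\it special scale functions}, by means of conjugate Bernstein functions. They deduced that every non-zero Bernstein function lies in $\SC_0$. Kyprianou, Rivero and Song \cite{KRS} then gave log-convexity conditions on $\Pi$ under which $W$ is special. They also drew attention to the question of whether a given function is a scale function. Their Corollary 2.4, which covers concave $W$ with $-W''$ non-increasing and log-convex, is the best sufficient condition known to us. Linear transformations of scale functions were found by Chazal, Kyprianou and Patie \cite{CKP}.

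Our purpose is to free this theory from the assumption of concavity. Section \ref{skel} gives a necessary and sufficient condition, in terms of $W$ alone, for $W$ to lie in $\SC_0$. Section \ref{nonlin} uses it to show that $\SC_0$ is stable under several non-linear maps, fractional powers among them. Section \ref{main} extends the representation of \cite{KR} to scale functions with a concave power, and gives a sharp condition on $X$ for this to apply. Section \ref{tilt} treats general $q\ge0$ and processes drifting to $-\infty$, and determines all functions which operate on $\SC$. Section \ref{crit} improves the criterion of \cite{KRS}, and Section \ref{ex} contains examples.

\section{Ladder heights and lattice skeletons}\label{skel}

We first recall what we need from \cite{HK,KR}. By the Wiener--Hopf factorization and \cite[Theorem 1]{KR}, a continuous function $W$ belongs to $\SC_0$ if and only if $1/\hat W(\theta)=\theta\phi(\theta)$ for a non-zero Bernstein function
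\[
\phi(\theta)=\kappa+\dd\theta+\int_0^\infty(1-e^{-\theta x})\upsilon(x)dx
\]
with $\upsilon$ non-increasing. Here $\phi$ is the exponent of the descending ladder height process, $\upsilon(x)=\Pi(-\infty,-x)$ and $W(\infty)=1/\kappa$. Put
\begin{equation}\label{data}
k(x)=\kappa+\int_x^\infty\upsilon(y)dy,\qquad\text{so that}\qquad \frac1{\theta^2\hat W(\theta)}=\dd+\hat k(\theta).
\end{equation}
We call $(\dd,k)$ the {\it ladder data} of $W$. The possible ladder data are exactly the non-zero pairs in which $\dd\ge0$ and $k$ is non-negative, non-increasing, convex and integrable at $0$.

The function $\phi$ is {\it special} if its conjugate $\phi^*(\theta)=\theta/\phi(\theta)$ is a Bernstein function, say with killing rate $\kappa^*$, drift $\dd^*$ and L\'evy measure $\Upsilon^*$. Theorem 2 of \cite{KR} states that $W\in\SC_0$ is concave if and only if $\phi$ is special, and that then
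\begin{equation}\label{KRrep}
W(x)=\dd^*+\kappa^*x+\int_0^x\Upsilon^*(y,\infty)dy.
\end{equation}
If $W'$ is also convex, then $W^*(x)=\dd+\int_0^xk(y)dy$ lies in $\SC_0$ and is called the {\it conjugate} of $W$; see \cite[Corollary 1]{KR}.

Now take any $W\in\M$ and $\delta>0$. The {\it $\delta$-skeleton} of $W$ is the sequence $w_n=W((n+1)\delta)$, $n\ge0$. Sequences are taken to vanish at negative indices, and $w(z)=\sum w_nz^n$. Define $a_n$, $A_n$ and $B_n$ by
\begin{equation}\label{aAB}
a(z)=\frac1{w(z)},\qquad A_n=\sum_{j=0}^na_j,\qquad B_n=\sum_{j=0}^nA_j.
\end{equation}
By Cramer's rule, $a_n=(-1)^nw_0^{-n-1}\det[w_{j-i+1}]_{i,j=1}^n$.

The use of skeletons is modelled on Kingman's treatment of $p$-functions \cite{King72}. The recursion in the first half of the next proof is the usual one for scale functions of skip-free walks; see \cite{AV}.

\begin{theorem}\label{char}
A function $W\in\M$ belongs to $\SC_0$ if and only if
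\begin{equation}\label{det}
(-1)^n\det\big[W((j-i+2)\delta)\big]_{i,j=1}^n\ge0\qquad\text{for all }n\ge2,\ \delta>0,
\end{equation}
where $W(x)$ is read as $0$ for $x\le0$. Equivalently, every skeleton satisfies $a_n\ge0$ for $n\ge2$. In that case
\begin{equation}\label{AB}
A_n\le0\quad\text{and}\quad B_n\ge1/W(\infty),\qquad n\ge1.
\end{equation}
\end{theorem}

\begin{proof}
Let $W\in\SC_0$ be the scale function of $X$, and let $T_y=\inf\{t\ge0:X_t=y\}$. The process has no positive jumps and $0$ is regular for $(0,\infty)$. Hence, for $0<\varepsilon<x\le b$,
\[
\p_x(\tau_b^+<\tau_\varepsilon^-)\le\p_x(T_b<T_0)\le\p_x(\tau_b^+<\tau_0^-).
\]
Using (\ref{exit}) and letting $\varepsilon\downarrow0$ gives $\p_x(T_b<T_0)=W(x)/W(b)$. For $x\le0$ this probability is zero.

Under $\p_0$, the first entrance time $T$ into $\delta\mathbb Z\setminus\{0\}$ is finite, and $p_j=\p_0(X_T=j\delta)$ vanishes for $j=0$ and $j\ge2$. For $n\geq1$, the strong Markov property with $x=n\delta$ and $b=(n+1)\delta$ gives
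\[
w_{n-1}=p_1w_n+\sum_{j\ge1}p_{-j}w_{n-1-j}.
\]
Thus $p_1=w_0/w_1>0$ and $(p_1-z+\sum_{j\ge1}p_{-j}z^{j+1})w(z)=p_1w_0$. Therefore $a_n\ge0$ for $n\ge2$.

Conversely, let $W\in\M$ satisfy (\ref{det}), and fix $\delta$. The series $w(z)$ converges for $0\le z<1$ and tends to infinity as $z\uparrow1$. Since $\sum_{j\ge2}a_jw_{n-j}\le|a_1|w_{n-1}$, the series $a(z)$ also converges on $[0,1)$. Monotone convergence gives $\sum a_n=0$. So for $n\ge1$ the sequence $A_n=-\sum_{j>n}a_j$ is non-positive and non-decreasing. It follows that $(B_n)_{n\ge0}$ is convex and non-increasing, with limit
\[
\sum_{n\ge0}A_n=\lim_{z\uparrow1}\frac1{(1-z)w(z)}=\frac1{W(\infty)}.
\]
This proves (\ref{AB}).

Let $\mu_\delta$ be the measure giving mass $\delta B_n$ to the point $n\delta$. Its Laplace transform at $\theta>0$ is
\[
\frac{\delta^2}{(1-e^{-\theta\delta})^2}\cdot\frac1{\delta\, w(e^{-\theta\delta})}\longrightarrow\frac1{\theta^2\hat W(\theta)},\qquad\delta\downarrow0.
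\]
By the extended continuity theorem, $\mu_\delta$ converges vaguely to a measure $\mu$ with this limit as its transform. The linear interpolations of $n\delta\mapsto B_n$ are non-negative, non-increasing and convex. They are bounded on each $[\varepsilon,\infty)$ uniformly in small $\delta$, because $(n+1)\delta B_n\le\mu_\delta[0,n\delta]$. Along a subsequence they therefore converge, locally uniformly on $(0,\infty)$, to a function $k$ with the same three properties, and $k$ is the density of $\mu$ on $(0,\infty)$. Hence (\ref{data}) holds with $\dd=\mu(\{0\})$, and $W\in\SC_0$.
\end{proof}

In particular, a function in $\M$ which is a pointwise limit of members of $\SC_0$ belongs to $\SC_0$. We use this without further comment.

\section{Non-linear transformations of scale functions}\label{nonlin}

Renewal sequences are characterized by the opposite inequalities $a_n\le0$. Kingman \cite{King96} proved that they are stable under real powers larger than one; see \cite{DMS} for the matrix version of this fact. The idea of letting the exponent vary continuously comes from that circle of results. Our other tool is the following inequality of Lata{\l}a and Oleszkiewicz \cite{LO} (see also \cite{Cha}), whose short proof we recall.

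Throughout this section, $0<M\le\infty$ and $G$ is a continuous function on $[0,M)$ with $G(0)=0$. We assume that, on $(0,M)$, the function $G$ is $C^2$, $G''>0$ and $1/G''$ is concave.

\begin{lemma}\label{tensor}
Let $I$ and $J$ be independent random variables taking finitely many values, and let $Z=Z(I,J)$ take values in $[0,M)$. Then
\[
\e G(Z)-\e G(\e[Z|I])-\e G(\e[Z|J])+G(\e Z)\ge0.
\]
\end{lemma}

\begin{proof}
Consider $H(Y)=\e G(Y)-G(\e Y)$ for functions $Y$ of $J$. At a positive $Y$, its second derivative in the direction $\xi$ is $\e[G''(Y)\xi^2]-G''(\e Y)(\e\xi)^2$. This is non-negative, since
\[
(\e\xi)^2\le\e[G''(Y)\xi^2]\,\e[1/G''(Y)]\le\e[G''(Y)\xi^2]/G''(\e Y).
\]
So $H$ is convex, and by continuity this remains true when $Y$ may vanish. The claim is Jensen's inequality for $H$ and the random element $Z(I,\cdot)$.
\end{proof}

\begin{theorem}\label{flow}
Suppose that for every $w\in(0,M)$ the solution of
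\[
\partial_sf_s(w)=-G(f_s(w)),\qquad f_0(w)=w,
\]
stays in $(0,M)$ for all $s\ge0$. If $W\in\SC_0$ takes values in $(0,M)$, then $f_s\circ W\in\SC_0$ for all $s\ge0$.
\end{theorem}

\begin{proof}
The map $f_s$ is continuous and increasing. It grows at most linearly, because the concave function $-G$ lies below an affine one. Hence $f_s\circ W\in\M$. By replacing $\kappa$ with $\kappa+\varepsilon$ and then letting $\varepsilon\downarrow0$, we may assume that $W(\infty)<M$.

Fix $\delta>0$ and $N\ge2$. Consider the system on $(0,M)^{N+2}$ in which each coordinate of $(w_0,\dots,w_N,m)$ obeys $\dot y=-G(y)$. By (\ref{aAB}), we may use as smooth coordinates $a_0$ together with
\begin{equation}\label{coord}
a_2,\ \dots,\ a_N,\qquad -A_N,\qquad B_N-1/m.
\end{equation}
Start the system from the $\delta$-skeleton of $W$ and $m=W(\infty)$. By Theorem \ref{char}, the quantities (\ref{coord}) are initially non-negative, and it suffices to show that they remain so.

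For this it is enough to check that, at any point where all of them are non-negative, each one that vanishes has a non-negative derivative. This is the standard invariance criterion for a $C^1$ vector field: add $\varepsilon$ to each component of the field and use continuous dependence on $\varepsilon$. Fix such a point.

{\it An extension.} Put $P(z)=\sum_{n=0}^NA_nz^n$, and extend the finite sequences $a$ and $w$ by setting $a(z)=(1-z)P(z)$ and $w(z)=1/a(z)$. Then $a_{N+1}=-A_N\ge0$, $a_n=0$ for $n\ge N+2$, and $\sum a_n=0$. We have $A_0>0$, $A_1\le\dots\le A_N\le0$ and $P(1)=B_N\ge1/m$. So $1/P$ has non-negative coefficients with sum $1/B_N$. Consequently $w_n$ is non-decreasing with limit $1/B_N\le m<M$. Define
\[
e_n=\sum_{i,j\ge0}a_ia_jG(w_{n-i-j}),\qquad E_n=\sum_{j=0}^ne_j.
\]
Differentiating $a(z)w(z)=1$ up to order $z^N$ shows that $\dot a_n=e_n$ for $n\le N$.

{\it The coordinates $a_n$.} We claim that
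\begin{equation}\label{key}
e_n\ge0\qquad\text{for every $n\ge2$ with $a_n=0$.}
\end{equation}
Let $I$ and $J$ be independent, each equal to $i$ with probability $a_i/|a_1|$ for $i\ne1$. The identity $a(z)w(z)=1$ says that $\e w_{l-J}=w_{l-1}$ for every integer $l\ne0$. Put $Z=w_{n-I-J}$. Since $a_n=0$, neither $I$ nor $J$ takes the value $n$. Also $n-1\neq0$. Hence
\[
\e[Z|I]=w_{n-1-I},\qquad\e[Z|J]=w_{n-1-J},\qquad\e Z=w_{n-2}.
\]
Thus $e_n/a_1^2$ is exactly the expression in Lemma \ref{tensor}, and (\ref{key}) follows.

{\it The last two coordinates.} The generating function of $(E_n)$ is
\[
P(z)^2\sum_{n\ge0}\big(G(w_n)-G(w_{n-1})\big)z^n.
\]
As $G$ is Lipschitz on $[w_0,1/B_N]$, the series $\sum E_n$ converges absolutely, with sum $B_N^2G(1/B_N)$. In particular $E_n\to0$. By (\ref{key}), $e_n\ge0$ for $n\ge N+2$, and therefore $E_n\le0$ for $n\ge N+1$.

If $A_N=0$, then (\ref{key}) also applies to $n=N+1$, so $\dot A_N=E_N\le0$. If $B_N=1/m$, then
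\[
\dot B_N=\sum_{n=0}^NE_n\ge\sum_{n=0}^\infty E_n=\frac{G(m)}{m^2}=\frac d{ds}\frac1m.
\]
This completes the verification.
\end{proof}

\begin{corollary}\label{list}
If $W\in\SC_0$ and $0<\alpha\le1$, then $\SC_0$ contains
\[
W^\alpha,\qquad\frac W{1+W},\qquad\log(1+W),\qquad1-e^{-W}.
\]
\end{corollary}

\begin{proof}
With $M=\infty$, the choices $G(w)=w\log w$, $w^2$ and $(1+w)\log(1+w)$ give $f_s(w)=w^{e^{-s}}$, $w/(1+sw)$ and $(1+w)^{e^{-s}}-1$ respectively. In the third case $e^sf_s(w)\to\log(1+w)$ as $s\to\infty$. With $M=1$, the choice $G(w)=(1-w)\log(1-w)$ gives $f_s(w)=1-(1-w)^{e^s}$. Apply this map to $W/(e^s+W)\in\SC_0$ and let $s\to\infty$.
\end{proof}

\section{Powers of special scale functions}\label{main}

The function $k$ in (\ref{data}) is always convex, and $W$ is always log-concave. At the other extreme, a log-convex ladder height tail makes $W$ concave. This is \cite[Theorem 2.1]{KRS}, which goes back to Hawkes \cite{Haw}; its counterpart in renewal theory is due to Brown \cite{Bro}. We now fill in the range between these two facts. We need a convolution inequality.

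\begin{lemma}\label{conv}
Let $0<\alpha<1$, $x>0$ and $k\in C^2[0,x]$. Write $\upsilon=-k'$ and $\pi=k''$, and suppose that $k>0$, $\upsilon>0$ and $k\pi\ge\alpha\upsilon^2$ on $[0,x]$. Then, with $\ell=\upsilon(x)/k(x)$,
\[
\pi*\pi(x)-2\alpha\ell\,\upsilon*\pi(x)+\alpha\ell^2\,\upsilon*\upsilon(x)\ge0.
\]
\end{lemma}

\begin{proof}
Write $\check f(y)=f(x-y)$. The left side is $S(x)$, where $S(0)=0$ and
\begin{equation}\label{Sprime}
S'=(\pi-\alpha\ell\upsilon)(\check\pi-\alpha\ell\check\upsilon)+\alpha(1-\alpha)\ell^2\upsilon\check\upsilon.
\end{equation}
Let $Q=\ell k-\upsilon$, so that $Q(x)=0$. Since $Q'=\pi-\ell\upsilon$ and $(\check\upsilon)'=\check\pi$,
\[
(S+\alpha\ell Q\check\upsilon)'=\check\pi\,(\pi-2\alpha\ell\upsilon+\alpha\ell^2k)\ge\alpha\check\pi\,Q^2/k\ge0.
\]
By the symmetry $y\mapsto x-y$ we also have $(S-\alpha\ell\check Q\upsilon)'\ge0$. Integrate the first inequality over $[y,x]$ and the second over $[0,y]$ to get
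\begin{equation}\label{two}
\alpha\ell Q(y)\check\upsilon(y)\le S(x)-S(y),\qquad\alpha\ell\check Q(y)\upsilon(y)\le S(y).
\end{equation}
Suppose that $S(x)<0$. Then there is a point $y$ with $S(x)<S(y)<0$ and $S'(y)<0$. By (\ref{two}), $Q<0$ at both $y$ and $x-y$. At these two points $\pi\ge\alpha\upsilon^2/k>\alpha\ell\upsilon$. Now (\ref{Sprime}) gives $S'(y)>0$, a contradiction.
\end{proof}

The case $\alpha=1$ of part (i) below is Theorem 2 of \cite{KR}.

\begin{theorem}\label{power}
Let $W\in\SC_0$ have ladder data $(\dd,k)$.
\begin{enumerate}
\item[(i)] Let $0<\alpha\le1$. Then $W^\alpha$ is concave if and only if
\begin{equation}\label{rep}
W(x)=\Big(\dd_\alpha^*+\kappa_\alpha^*x+\int_0^x\Upsilon_\alpha^*(y,\infty)dy\Big)^{1/\alpha},\qquad x>0,
\end{equation}
where $(\kappa_\alpha^*,\dd_\alpha^*,\Upsilon_\alpha^*)$ is the triple of a special Bernstein function $\phi_\alpha^*$ whose conjugate has a non-increasing L\'evy density. In that case $W^\alpha$ is the special scale function of the process with Laplace exponent $\theta^2/\phi_\alpha^*(\theta)$.
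\item[(ii)] Let $0<\alpha<1$. If $k^{1-\alpha}$ is convex, then $W^\alpha$ is concave, and so (\ref{rep}) holds.
\item[(iii)] Let $0<\alpha<1$. For $y>0$ with $k(y)>0$, let $W_y\in\SC_0$ have ladder data $(0,k(y+\cdot))$. Then $k^{1-\alpha}$ is convex if and only if every $W_y^\alpha$ is concave.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Corollary \ref{list}, $W^\alpha\in\SC_0$. Now apply \cite[Theorem 2]{KR}, recalled in (\ref{KRrep}), to $W^\alpha$.

\medskip
(ii) {\it Reduction to smooth data.} Let $\rho_n$ be a smooth probability density supported in $(1/n,2/n)$, and put
\[
k^{[n]}(x)=\int k(x+y)\rho_n(y)dy+\dd\,ne^{-nx}+e^{-x}/n.
\]
The function $(k^{[n]})^{1-\alpha}$ is an $L^{1/(1-\alpha)}$ norm of a family of non-negative convex functions of $x$, so it is convex. The Laplace transform of $k^{[n]}$ tends to $\dd+\hat k$. Hence the scale functions with ladder data $(0,k^{[n]})$ converge pointwise to $W$. After multiplying by a constant, we may therefore assume that $\dd=0$, $k\in C^\infty[0,\infty)$, $k(0)=1$, $k>0$, $k'<0$ and $kk''\ge\alpha k'^2$.

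By (\ref{data}), $k*W(x)=x$, that is, $W+k'*W=1$. Thus $W\in C^\infty[0,\infty)$ and $W(0)=1$. Put $h=W'/W$. Since $(W^\alpha)''=\alpha W^\alpha(h'+\alpha h^2)$, we must show that $-h'\ge\alpha h^2$.

{\it Shifting $W$.} For $s\ge0$ let $V_s(x)=W(s+x)/W(s)$, and define $k_s$ by
\begin{equation}\label{ks}
k_s*V_s(x)=x,\qquad\text{equivalently}\qquad k_s+k_s*V_s'=1.
\end{equation}
This is a Volterra equation of the second kind with a smooth kernel. So $k_s(x)$ is smooth in $(s,x)\in[0,\infty)^2$, and $k_0=k$. Write $\upsilon_s=-k_s'$ and $\pi_s=k_s''$. Evaluating (\ref{ks}) and its derivatives at $x=0$ gives
\begin{equation}\label{bdry}
k_s(0)=1,\qquad\upsilon_s(0)=h(s),\qquad\pi_s(0)=-h'(s).
\end{equation}
Since $\partial_sV_s=V_s'-h(s)V_s$, equations (\ref{ks}) and (\ref{bdry}) give
\[
(\partial_sk_s)*V_s(x)=k_s(x)-1+h(s)x=\int_0^x(x-y)\pi_s(y)dy=k_s*\pi_s*V_s(x).
\]
Convolution with $V_s$ is injective, as $V_s(0)=1$. Hence $\partial_sk_s=k_s*\pi_s$.

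Let $\mathcal D=\partial_s-\partial_x$. An integration by parts, and two differentiations in $x$, yield respectively
\begin{equation}\label{pde}
\begin{gathered}
\mathcal Dk_s=h(s)k_s+\upsilon_s*\upsilon_s,\\
\mathcal D\upsilon_s=\upsilon_s*\pi_s,\qquad\mathcal D\pi_s=\pi_s*\pi_s-h(s)\pi_s.
\end{gathered}
\end{equation}

{\it Propagation of the inequality.} Fix $L,\varepsilon>0$ and put $\alpha_s=\alpha e^{-\varepsilon(1+s)}$. We claim that
\begin{equation}\label{claim}
k_s(x)>0,\qquad\upsilon_s(x)>0,\qquad k_s(x)\pi_s(x)>\alpha_s\upsilon_s(x)^2
\end{equation}
on the triangle $\{s,x\ge0,\ s+x\le L\}$. This holds when $s=0$. If the claim is false, choose a point $(s,x)$ at which it fails with $s>0$ minimal.

On the segment $\{(s-r,x+r):0<r\le s\}$, the first two right sides in (\ref{pde}) are non-negative. So $k_s(x)>0$ and $\upsilon_s(x)>0$. The same argument shows that $k_s$ and $\upsilon_s$ are positive on all of $[0,x]$. Hence $k_s\pi_s\ge\alpha_s\upsilon_s^2$ on $[0,x]$, with equality at $x$.

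Let $R=k_s\pi_s/\upsilon_s^2$. Since (\ref{claim}) holds along the segment, $\mathcal D\log R\le-\varepsilon$ at $(s,x)$. On the other hand, with $\ell=\upsilon_s(x)/k_s(x)$, the equality at $x$ reads $\pi_s(x)=\alpha_s\ell\upsilon_s(x)=\alpha_s\ell^2k_s(x)$. So (\ref{pde}) gives
\[
\pi_s(x)\,\mathcal D\log R=\pi_s*\pi_s(x)-2\alpha_s\ell\,\upsilon_s*\pi_s(x)+\alpha_s\ell^2\,\upsilon_s*\upsilon_s(x).
\]
The right side is zero if $x=0$, and otherwise non-negative by Lemma \ref{conv}. This contradiction proves (\ref{claim}). Taking $x=0$, using (\ref{bdry}), and letting $\varepsilon\downarrow0$ and $L\uparrow\infty$, we obtain $-h'\ge\alpha h^2$.

\medskip
(iii) One implication follows from (ii). For the other, let $y$ be a point where $k(y)>0$ and $\upsilon$ is differentiable, and normalize so that $k(y)=1$. Iterating $W_y=1+\upsilon(y+\cdot)*W_y$ gives, as $x\downarrow0$,
\[
W_y(x)=1+\upsilon(y)x+\tfrac12\big(\upsilon(y)^2+\upsilon'(y)\big)x^2+o(x^2).
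\]
Concavity of $W_y^\alpha$ then forces $-k(y)\upsilon'(y)\ge\alpha\upsilon(y)^2$. The singular part of the measure $-d\upsilon$ is non-negative, so $k^{1-\alpha}$ is convex on the interval $\{k>0\}$. Being continuous, non-negative and non-increasing, it is convex on $(0,\infty)$.
\end{proof}

We add some comments on the scope of this theorem.
\begin{enumerate}
\item If $k$ is log-convex, then (ii) applies for every $\alpha<1$. Letting $\alpha\uparrow1$ recovers the concavity theorem quoted at the start of this section.

\item Part (iii) says that the condition in (ii) is the weakest sufficient one that is inherited by the shifts of $k$. We do not claim that it is necessary for a single $W$. For the corresponding question about Brown's theorem, see \cite{Yu}.

\item Without any condition on $k$, every $W\in\SC_0$ with $W(0+)>0$ (the bounded variation case) has the form $W=W(0+)V/(1-V)$ for a special scale function $V$. Indeed $V=W/(W(0+)+W)$ lies in $\SC_0$ by Corollary \ref{list}. It is concave because $\log(W/W(0+))$ is concave and non-negative, while $u\mapsto1/(1+e^{-u})$ is concave and increasing on $[0,\infty)$.
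\end{enumerate}

\section{Tilting and $q$-scale functions}\label{tilt}

An exponential change of measure carries the preceding results over to $\SC$. Together with Theorem \ref{char}, the next lemma characterizes all $q$-scale functions.

\begin{lemma}\label{esscher}
A function $W$ lies in $\SC$ if and only if $W(x)=e^{\beta x}W_0(x)$ for some $\beta\ge0$ and $W_0\in\SC_0$ such that $\int_{(1,\infty)}e^{rx}W_0(dx)<\infty$ for all $r<\beta$.
\end{lemma}

\begin{proof}
We use Landau's theorem: the Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Wid}.

Let $W=W^{(q)}$ and $\beta=\Phi(q)$. Then $W_0(x)=e^{-\beta x}W(x)$ is the member of $\SC_0$ associated with $\psi_0(\theta)=\psi(\theta+\beta)-q$; see \cite{KKR}. If $\beta=0$ there is nothing more to prove. If $\beta>0$, then $\psi_0$ has a simple zero at $0$ and is negative on $(-\beta,0)$. So the transform $\theta/\psi_0(\theta)$ of $W_0(dx)$ continues analytically along $(-\beta,\infty)$, and hence converges there.

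Conversely, let $\beta>0$ and $W_0$ be as stated, and let $\psi_0(\theta)=\theta\phi(\theta)$ be the associated Laplace exponent. Since $1/\phi$ is the transform of $W_0(dx)$, the function $\phi$ has a positive analytic continuation along $(-\beta,\infty)$. Now $\psi_0''$ is the transform of a positive measure. By Landau's theorem, the L\'evy--Khintchine formula for $\psi_0$ remains valid on $(-\beta,0)$, where $\psi_0<0$. By Fatou's lemma it is also finite at $-\beta$, and $q:=-\psi_0(-\beta)\ge0$. Then $W$ is the $q$-scale function of the tilted process with exponent $\psi_0(\theta-\beta)+q$.
\end{proof}

\begin{theorem}\label{operate}
Let $f:(0,\infty)\to(0,\infty)$. Then $f\circ W\in\SC$ for every $W\in\SC$ if and only if $f(w)=cw^\alpha$ for some $c>0$ and $0\le\alpha\le1$.
\end{theorem}

\begin{proof}
Positive constants are the scale functions of pure drifts, which covers $\alpha=0$. Let $0<\alpha\le1$ and write $W=e^{\beta x}W_0$ as in Lemma \ref{esscher}. Then $W^\alpha=e^{\alpha\beta x}W_0^\alpha$, where $W_0^\alpha\in\SC_0$ by Corollary \ref{list}. On $(1,\infty)$ we have $d(W_0^\alpha)\le\alpha W_0(1)^{\alpha-1}dW_0$. So $W^\alpha\in\SC$ by Lemma \ref{esscher}.

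For the converse, note that if $V\in\SC$ then $1/(\theta\hat V(\theta))=(\psi(\theta)-q)/\theta$ is concave on the half-line where $\hat V$ is finite. This follows from the L\'evy--Khintchine formula, since $-q/\theta$ and $(e^{-\theta y}-1)/\theta=-\int_0^ye^{-\theta z}dz$ are concave in $\theta$.

Suppose that $f$ operates on $\SC$. The functions $x\mapsto x$ and $x\mapsto e^{b+x}$, $b\in\mathbb R$, lie in $\SC$; they come from Brownian motion and from pure drifts. Hence $f\in\SC$, and $V_b(x)=f(e^{b+x})/f(e^b)$ defines a member of $\SC$. By log-concavity, $\log f(e^x)$ is concave and non-decreasing on $\mathbb R$. Let $\alpha\ge\beta\ge0$ be its limiting slopes at $-\infty$ and $+\infty$.

If $1<\alpha\le\infty$, then $f(w)=O(w^r)$ as $w\downarrow0$ for some $r>1$. So $1/(\theta\hat f(\theta))$ grows at least like $\theta^r$, contrary to its concavity. Thus $\alpha\le1$.

As $b\downarrow-\infty$, $V_b(x)$ increases to $e^{\alpha x}$. The concave functions $1/(\theta\hat V_b(\theta))$ therefore converge on $(\beta,\infty)$ to $\max(1-\alpha/\theta,0)$. This limit is concave only if $\beta=\alpha$. Hence $\log f(e^x)$ is affine, with slope $\alpha\in[0,1]$.
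\end{proof}

Corollary \ref{list} shows that more functions operate on the smaller class $\SC_0$. We have not determined all of them.

\begin{corollary}\label{square}
Let $X$ be any spectrally negative L\'evy process such that $\Pi(-dx)=\pi(x)dx$ with $\pi$ non-increasing on $(0,\infty)$, and let $q\ge0$. Then
\[
W^{(q)}(x)=e^{\Phi(q)x}\Big(\dd^*+\kappa^*x+\int_0^x\Upsilon^*(y,\infty)dy\Big)^2,\qquad x>0,
\]
where the function in brackets is a special scale function, depending on $q$. The exponent $2$ cannot be lowered in general. If $\pi$ is also convex, it may be replaced by $3/2$.
\end{corollary}

\begin{proof}
The function $e^{-\Phi(q)x}W^{(q)}(x)$ lies in $\SC_0$. The associated jump density $\pi_q(x)=e^{-\Phi(q)x}\pi(x)$ is non-increasing, so the ladder data satisfy
\[
k(x)=\kappa+\int_x^\infty(y-x)\pi_q(y)dy=\kappa+\frac12\int_{(0,\infty)}(b-x)_+^2\,(-d\pi_q(b)).
\]
Thus $k^{1/2}$ is an $L^2$ norm of non-negative convex functions, and is convex. Apply Theorem \ref{power} with $\alpha=1/2$.

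If $\pi$ is also convex, then so is $\pi_q$, and $k(x)=\kappa+\frac16\int(b-x)_+^3\,d\pi_q'(b)$. Then $k^{1/3}$ is convex and we may take $\alpha=2/3$. Sharpness of the exponent $2$ is shown in Example 1 below.
\end{proof}

\section{A criterion for conjugate scale functions}\label{crit}

Condition (\ref{det}) consists of infinitely many inequalities. We now show that a single one is sufficient. For $W\in C^2(0,\infty)$ write
\[
D_W=W'^2-WW''.
\]
The next result is a second order analogue of Kaluza's theorem \cite{Kal} that log-convex sequences satisfy $a_n\le0$. The classical proof compares a sequence with a tangent geometric sequence. We compare $W$ with an osculating solution of a second order differential equation.

\begin{theorem}\label{kaluza}
Let $W\in\M\cap C^2(0,\infty)$, and suppose that $D_W$ is positive and log-convex. Then $W\in\SC_0$. Moreover $W$ is concave and $W'$ is log-convex, so $W$ is a special scale function and has a conjugate.
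\end{theorem}

\begin{proof}
Put $h=W'/W$ and $g=W''/W=h^2+h'$, and let $\gamma$ be the right derivative of $\log D_W$. Then $\gamma$ is non-decreasing, $W''=(W'^2-D_W)/W$ is locally Lipschitz, and
\begin{equation}\label{hg}
h'=-D_W/W^2<0,\qquad g'=-D_W'/W^2=\gamma h'\quad\text{a.e.}
\end{equation}
With $c=g-\gamma h$, define
\begin{equation}\label{Rx}
\begin{split}
R_x(y)&=W''(y)-\gamma(x)W'(y)-c(x)W(y)\\
&=W(y)\int_x^y(\gamma(z)-\gamma(x))h'(z)dz.
\end{split}
\end{equation}
Then $R_x\le0$ and $R_x(x)=0$. Also $R_x'(x)=0$ for almost every $x$.

To prove that $W\in\SC_0$, it is enough to treat $W(\varepsilon+\cdot)/W(\varepsilon)$ for each $\varepsilon>0$. So assume that the properties above hold on $[0,\infty)$ and that $W(0)=1$, and put $\lambda=W'(0)$. Let $\pi$ be the continuous solution of the Volterra equation $\pi+\pi*W'=\lambda W'-W''$. It is locally Lipschitz, and $\pi(0)=D_W(0)>0$. Integrating and differentiating the equation, we have
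\begin{align*}
W'-\lambda W+\pi*W&=0,\\
W''-\lambda W'+\pi+\pi*W'&=0,\\
W'''-\lambda W''+\pi'+\lambda\pi+\pi*W''&=0\quad\text{a.e.}
\end{align*}
Evaluate these at $x$, multiply them by $-c(x)$, $-\gamma(x)$ and $1$, and add. Since $R_x(x)=R_x'(x)=0$, we obtain
\[
\pi'(x)+(\lambda-\gamma(x))\pi(x)=-\int_0^x\pi(x-y)R_x(y)dy\qquad\text{for a.e. }x.
\]
The right side is non-negative up to the first zero of $\pi$. Hence $e^{\lambda x}\pi(x)/D_W(x)$ is non-decreasing up to that point, and so $\pi$ has no zero.

As $\pi>0$ and $\pi*W\le\lambda W$, the transform $\hat\pi$ is finite on $(0,\infty)$, and $1/\hat W(\theta)=\theta-\lambda+\hat\pi(\theta)$. Letting $\theta\downarrow0$ gives $\int_0^\infty\pi=\lambda$. Therefore
\[
\frac1{\hat W(\theta)}=\theta-\int_0^\infty(1-e^{-\theta x})\pi(x)dx.
\]
This is the Laplace exponent of a spectrally negative L\'evy process, and it is positive on $(0,\infty)$. Hence $W\in\SC_0$.

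Return to the original $W$. Since $W\in\M$, the function $h$ decreases strictly to $0$. By (\ref{hg}), $g=\Gamma(h)$ for a concave function $\Gamma$ on $(0,h(0+))$. The limit $\Gamma(0+)=\lim_{x\to\infty}h'(x)$ exists, and it must be $0$ because $h$ converges. So $\Gamma(u)/u$ is non-increasing in $u$. It is also less than $u$ for every $u$, and hence non-positive. Thus $W''/W'=\Gamma(h)/h$ is non-positive and non-decreasing in $x$, as claimed.
\end{proof}

We compare this with the earlier results.
\begin{enumerate}
\item Theorem \ref{kaluza} contains \cite[Corollary 2.4]{KRS}, and with it the statement in \cite[Corollary 2]{KR} that Bernstein functions are scale functions. The affine case is trivial, so let $W\in\M$ be such that $v=-W''$ is positive and log-convex. With $\eta=v'/v$ we have $D_W'=v(\eta W-W')$. A direct computation then gives, as measures,
\[
D_W^2\,d\gamma=vWD_W\,d\eta+vW(\eta W'+v)^2dx\ge0.
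\]
So $D_W$ is log-convex. Example 3 shows that the inclusion is strict.

\item There is a corresponding condition on the L\'evy triple. Let $W\in\SC_0$ have ladder data $(\dd,k)$ with $\upsilon$ continuous, and suppose that
\[
x\mapsto k(x)^2+\upsilon(x)\Big(\dd+\int_0^xk(y)dy\Big)
\]
is positive and log-convex. This function is $D_{W^*}$ for $W^*(x)=\dd+\int_0^xk$, so $W^*\in\SC_0$. If $(\dd^*,k^*)$ are its ladder data, then (\ref{data}) gives $W(x)=\dd^*+\int_0^xk^*$. Thus $W$ is concave and $W'$ is convex. By the previous remark, this extends the convexity statement of \cite[Theorem 2.2]{KRS}, where $\upsilon$ is assumed log-convex.
\end{enumerate}

The hypothesis of Theorem \ref{kaluza} is not necessary for $W\in\SC_0$. As a local condition, however, it cannot be relaxed. Any smooth violation of it can be continued to the left, by a piece on which it holds with equality, so as to produce a function outside $\SC_0$.

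\begin{proposition}\label{sharp}
Let $W\in\M\cap C^4(0,\infty)$ be such that $D_W$ is positive but not log-convex. Then there are $x_0,b>0$ and $V\in\M\cap C^3(0,\infty)$ such that $\log D_V$ is affine on $(0,b]$, $V(b+x)=W(x_0+x)$ for $x\ge0$, and $V\notin\SC_0$.
\end{proposition}

\begin{proof}
We keep the notation of the last proof. By (\ref{hg}), $h''=h'(\gamma-2h)$. As $h$ is positive and strictly decreasing, it is not eventually concave. So $\gamma<2h$ at arbitrarily large points.

Suppose that $\gamma'\ge0$ wherever $\gamma<2h$. Then $(\gamma-2h)'>0$ at such points, so the inequality $\gamma<2h$ propagates to the left and holds everywhere. This would make $D_W$ log-convex. Hence there is an $x_0$ with $\gamma(x_0)<2h(x_0)$ and $\gamma'(x_0)<0$.

Let $U$ solve $U''=\gamma(x_0)U'+c(x_0)U$, with the same value and slope as $W$ at $x_0$. Then $D_U'=\gamma(x_0)D_U$. By (\ref{Rx}), $W-U$ and its first three derivatives vanish at $x_0$, while its fourth derivative there equals $W\gamma'h'>0$. So $W>U$ immediately to the right of $x_0$.

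The function $H=U'/U$ satisfies $-H'=H^2-\gamma(x_0)H-c(x_0)$. This quadratic is positive and increasing for $H\ge h(x_0)$. Therefore $H$ blows up at a finite distance $b$ to the left of $x_0$. Thus $U(x_0-b)=0$, and $U$ is positive and increasing on $(x_0-b,x_0]$. Let $V$ equal $U(x_0-b+\cdot)$ on $(0,b]$ and $W(x_0-b+\cdot)$ on $[b,\infty)$.

Take $\delta=b/n$ with $n\geq3$ large. Let $w$ and $u$ be the $\delta$-skeletons of $V$ and of $U(x_0-b+\cdot)$. The sequence $u$ obeys a second order linear recurrence starting from $u_{-1}=0$, so $1/u(z)$ is a quadratic polynomial. Moreover $w_j=u_j$ for $j<n$, and $w_n>u_n$. Hence the $n$th coefficient of $1/w(z)$ is $-(w_n-u_n)/w_0^2<0$. By Theorem \ref{char}, $V\notin\SC_0$.
\end{proof}

\section{Some examples}\label{ex}

\subsection*{Example 1}
Let $X$ have unit drift and negative jumps arriving at rate $2$, with sizes uniform on $(0,1)$. Then $\psi(\theta)=\theta-2+2(1-e^{-\theta})/\theta$ and $k(x)=(1-x)_+^2$. Laplace inversion gives
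\[
W(x)=e^x(\cos x+\sin x),\qquad0<x\le1.
\]
Here $(W^\alpha)''(0+)=2\alpha(2\alpha-1)$. So $W^\alpha$ is not concave for any $\alpha>1/2$, and in particular $W$ is not covered by \cite[Theorem 2]{KR}. By Corollary \ref{square}, $\sqrt W$ is a special scale function. The exponent $2$ in that corollary is thus optimal.

\subsection*{Example 2}
Let $X$ have unit drift and jumps of size $-1$ arriving at rate $\lambda\in(0,1]$. Its scale function is given by the classical formula
\[
W(x)=\sum_{0\le n\le x}\frac{(-\lambda(x-n))^n}{n!}e^{\lambda(x-n)}.
\]
Corollary \ref{list} turns this into the explicit scale functions $W^\alpha$ for $0<\alpha<1$, $\log(1+W)$ and $1-e^{-W}$. Since $W(x)=e^{\lambda x}$ on $(0,1]$, no positive power of $W$ is concave. Some hypothesis on $\Pi$ is therefore needed in Corollary \ref{square}. Nevertheless $W/(1+W)$ is special, by the last remark of Section \ref{main}.

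\subsection*{Example 3}
Let $x_0=\frac13\log4$. Put $W(x)=e^x-e^{-2x}$ for $0<x\le x_0$, and continue $W$ along its tangent line for $x>x_0$. Since $W''(x_0)=0$, this function is $C^2$, and
\[
D_W(x)=9e^{-\min(x,x_0)}
\]
is log-convex. By Theorem \ref{kaluza}, $W$ is a special scale function with a conjugate. The criterion of \cite{KRS} does not apply, because $-W''(x)=(4e^{-2x}-e^x)_+$ is strictly log-concave on $(0,x_0)$. This last function is the tail of the L\'evy measure of the conjugate process, whose jumps are therefore bounded by $x_0$.

By contrast, continue $1-e^{-x}$ along its tangent line from $x=1$. The resulting function is concave with a log-convex derivative, yet the last paragraph of the proof of Proposition \ref{sharp} shows that it is not in $\SC_0$. So log-convexity of $D_W$ cannot be replaced by log-convexity of $W'$ in Theorem \ref{kaluza}.

\end{document}
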